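\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{div}\,}
\newcommand{\curl}{\mathrm{curl}\,}
\numberwithin{equation}{section}

\begin{document}

\title{Viscosity-independent drag at a smooth no-slip wall: anisotropic viscosity is not indifferent to boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the unforced Navier--Stokes equations in a flat channel with no-slip side walls, when the vertical viscosity is much smaller than the horizontal viscosity $\nu$. We show that a smooth perturbation of arbitrarily small amplitude $\eps$ can bring a uniform stream to rest in a time that does not depend on $\nu$: the kinetic energy is at most $K(1+\eps t)^{-1/3}$, with an absolute constant $K$. The drag and the dissipation in Kato's layer persist as $\nu\to0$. At a fixed time $t$, perturbations of size $\eps$ in $L^2$ can remove momentum of order $(\eps t)^{2/3}$, and this is optimal for flows that do not depend on the streamwise variable. Hence the stability estimate which holds for the no-slip Euler-$\alpha$ limit is false for this viscous limit. In the opposite direction, we prove that the viscous Leray-$\alpha$ model with no-slip walls converges to every smooth Euler flow, in two and three dimensions, whenever $\nu=o(\alpha)$ and the data converge in $L^2$. The inviscid limit for isotropic viscosity is not settled here.
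\end{abstract}

\section{Introduction}

Let $\T=\R/\mathbb{Z}$ and let $\Omega=\T\times(0,1)\times\T$, with coordinates $(x,y,z)$. We think of $x$ as the direction of the stream, of $z$ as the vertical, and of $\p\Omega=\{y=0\}\cup\{y=1\}$ as two side walls. The Navier--Stokes system with horizontal viscosity $\nu>0$ and vertical viscosity $\nu'>0$ reads
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\p_tu+u\cdot\nabla u+\nabla p=\nu(\p_x^2+\p_y^2)u+\nu'\p_z^2u&\mbox{in }\Omega\times(0,\infty),\\[1mm]
\D u=0&\mbox{in }\Omega\times[0,\infty),\\[1mm]
u=0&\mbox{on }\p\Omega\times(0,\infty),\\[1mm]
u(\cdot,0)=u_0&\mbox{in }\Omega.
\end{array}\right.
\end{equation}
The pressure is periodic and there is no force. The regime $\nu'\ll\nu$ is the usual one in geophysics. It was studied in \cite{CDGG} and, with no-slip side walls, in \cite{PR}.

When the viscosities vanish one expects to recover a solution of the Euler equations
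\begin{equation}\label{Euler}
\p_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar p=0,\qquad \D\bar u=0,\qquad \bar u\cdot\hat n=0\ \mbox{ on the boundary}.
\end{equation}
The uniform stream $e_1=(1,0,0)$ is as stable as a solution of \eqref{Euler} can be. Energy and streamwise momentum are conserved, so the $L^2$ distance from any smooth solution to $e_1$ is constant in time.

Lopes Filho, Nussenzveig Lopes, Titi and Zang \cite{LNTZ} discovered that the planar Euler-$\alpha$ equations with no-slip walls converge to \eqref{Euler} as $\alpha\to0$, although a boundary layer is present. They called this \emph{indifference to boundary layers}. For their class of data, the proof yields the estimate
\begin{equation}\label{indiff}
\limsup\ \sup_{0\le t\le T}\|u(t)-\bar u(t)\|_{L^2}\le K\,\limsup\ \|u_0-\bar u(0)\|_{L^2},
\end{equation}
where the limits are taken as the regularization is removed and $K$ depends only on $\bar u$, $T$ and the domain. They stressed the contrast with vanishing viscosity, where convergence is an open problem. By Kato's theorem \cite{Kato}, convergence in that case is equivalent to the vanishing of the dissipation in a strip of width $O(\nu)$ along the wall. They also asked what happens for other regularizations, the Leray-$\alpha$ model among them.

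In this article we show that a viscous limit can fail to be indifferent. Our main result is Theorem \ref{main} in section 4. Given $\nu$, $\eps$ and a shear flow, we construct a smooth perturbation of amplitude $3\eps$ such that, for all sufficiently small $\nu'$, the solution of \eqref{NS} satisfies
\[
\|u(t)\|_{L^2}^2\le K(1+\eps t)^{-1/3}\qquad\mbox{for all }t\ge0.
\]
The constant $K$ is absolute. Thus the walls absorb all the momentum of the stream on the time scale $1/\eps$, whereas laminar friction would need a time of order $1/\nu$. Theorem \ref{fixed} is the counterpart at a fixed time, and it shows that \eqref{indiff} fails for every $T>0$, with $\bar u=e_1$. To our knowledge these are the first unforced incompressible viscous flows along a smooth no-slip wall for which the drag is proved to stay positive as the viscosity tends to zero.

These results fall short of a counterexample to the classical inviscid limit, in two respects. First, $\nu'$ has to be extremely small compared with $\nu$. Second, the perturbations oscillate in $z$ on a scale that depends on $\nu$, and the effect at a fixed time is positive only if $\eps$ stays positive. For data that converge strongly we obtain a complete loss of the stream at times $T_\nu\to\infty$. These times may grow as slowly as we please, but they are not bounded.

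On the positive side, section 5 treats the viscous Leray-$\alpha$ model in a bounded domain of $\R^2$ or $\R^3$. Theorem \ref{leray} states that \eqref{indiff} holds, with an explicit rate, as soon as the filter is wider than Kato's strip, that is, $\nu=o(\alpha)$. Nothing is required of the data beyond finite energy.

Let us describe earlier work. For isotropic viscosity, the no-slip limit is known for short times if the data are analytic \cite{SC} or the vorticity vanishes near the wall \cite{Mae}. The instabilities of \cite{GN} are of order one in $L^\infty$, but they are confined to layers of vanishing width. An upper bound for the possible distance between the viscous and the inviscid flow was obtained in \cite{VY}. Masmoudi \cite{Mas} proved convergence when the viscosity normal to the wall is negligible compared with the tangential one. Our regime is the opposite one. For symmetric flows with anisotropic viscosity see \cite{GMM}. The result of \cite{LNTZ} was extended to second-grade fluids with $\nu=O(\alpha^2)$ in \cite{LNTZ2}, and to rougher data in \cite{BI,BILN}. The inviscid Leray-$\alpha$ limit is studied in \cite{SW}.

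Several ingredients of our construction come from elsewhere. We use flows independent of $x$, in which the streamwise velocity is a passive scalar. This device also underlies the forced examples of anomalous dissipation in \cite{BDL}. Flows that carry a scalar to a wall at, or nearly at, a rate independent of the diffusivity were designed in \cite{TD,Kum}; there the velocity is prescribed and does not solve an unforced equation. Our cross flow is close to a solution of the primitive equations, by an estimate of the type used for the hydrostatic limit in \cite{LTY}. Its vertical profile is one of those found in \cite{CISY,CINT} in the study of inviscid blow-up.

We add two observations. With this profile, the \emph{viscous} primitive equations reduce exactly to the Burgers equation, whose solution carries a shock at the wall. Moreover, the hydrostatic vorticity and the streamwise velocity obey the same equation and the same boundary condition, so the decay of one forces the decay of the other.

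The paper is arranged as follows. Section 2 fixes notation and constructs the profile. In section 3 we produce solutions of \eqref{NS} that follow the Burgers dynamics, and in section 4 we deduce the main results. Section 5 is devoted to the Leray-$\alpha$ model. In section 6 we show that our time scale is optimal, that Kato's condition is violated, and that the Euler-$\alpha$ equations exert no such drag. We close with some open questions.

\section{Notations and preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $\|\cdot\|_m$ for the norm of $H^m$. We set $Q=(0,1)\times\T$, with coordinates $(y,\theta)$. Both $\Omega$ and $Q$ have measure one. The letter $K$ stands for constants independent of the viscosities, and $C$ for constants that may depend on $\nu$.

Suppose that $u_0\in C_c^\infty(\Omega)$ is divergence free and independent of $x$. Then \eqref{NS} splits into a planar Navier--Stokes system for the \emph{cross flow} $(u_2,u_3)$ and a linear advection-diffusion equation for $u_1$. By the classical planar theory \cite{CF} there is a global strong solution, which is smooth for $t>0$. By weak-strong uniqueness it is the only Leray--Hopf solution. It inherits the symmetries of the data, and $0\le u_1\le1$ if this is true initially. We denote the loss of momentum by
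\[
m(t)=\int_\Omega u_1(0)-\int_\Omega u_1(t).
\]

We begin with the vertical profile of the cross flow.

\begin{Lemma}\label{profile}
There exist an even function $F\in C^1(\T)$ with $-1\le F\le2$, an odd function $G\in C^2(\T)$, and a function $\Theta\in W^{1,1}(\T)$ with $0\le\Theta\le2$, such that
\begin{equation}\label{ode}
G'=F,\qquad F^2-GF'=F+2,\qquad G\Theta'=(F-1)\Theta\quad\mbox{a.e.}
\end{equation}
Moreover, $|\{\Theta<\lambda\}|\le K\lambda^{1/2}$ for every $\lambda>0$.
\end{Lemma}

\begin{proof}
For $-1\le s\le2$ put
\[
\tau(s)=(2-s)^{1/3}(1+s)^{2/3},\qquad\gamma(s)=(2-s)^{2/3}(1+s)^{1/3}.
\]
Then $0\le\tau\le2$, and in the open interval
\begin{equation}\label{alg}
\gamma\tau=(2-s)(1+s),\qquad \tau\gamma'=-s,\qquad\gamma\tau'=1-s.
\end{equation}
The number $L=\int_{-1}^2\dif s/\tau(s)$ is finite. Define $F$ on $[0,1/2]$ by
\[
2L\theta=\int_{F(\theta)}^2\frac{\dif s}{\tau(s)},
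\]
so that $F$ decreases from $2$ to $-1$ and $F'=-2L\tau(F)$. Set $G=\gamma(F)/(2L)$ and $\Theta=\tau(F)$. The three identities \eqref{ode} follow from \eqref{alg}.

The functions $F'$ and $G$ vanish at $\theta=0$ and $\theta=1/2$. Hence the even extension of $F$ is in $C^1(\T)$, the odd extension of $G$ is its primitive, and \eqref{ode} persists if $\Theta$ is extended evenly. The function $\Theta$ is continuous, piecewise monotone and smooth away from two points, so it belongs to $W^{1,1}$.

Finally, $|\{\Theta<\lambda\}|=L^{-1}\int_{\{\tau<\lambda\}}\dif s/\tau$. On the set $\{\tau<\lambda\}$ we have $1+s\le K\lambda^{3/2}$ if $s\le0$, and $2-s\le K\lambda^3$ if $s\ge0$. For $\lambda\le1$ the integral is therefore at most $K(\lambda^{1/2}+\lambda^2)$.
\end{proof}

Next, given $g_0\in C_c^\infty(0,1)$ with $g_0\le0$, let $g$ solve
\begin{equation}\label{burgers}
g_t+gg_y=\nu g_{yy}\quad\mbox{in }(0,1),\qquad g(t,0)=g(t,1)=0,\qquad g(0,\cdot)=g_0.
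\end{equation}
By the Cole--Hopf transformation $g$ is smooth on $[0,\infty)\times[0,1]$, and $g\le0$ by the maximum principle. Its decay does not depend on $\nu$.

\begin{Lemma}\label{decay}
Let $0<h\le1$ and $t_0>0$, and assume that $|g_0(y)|\le(h-y)_+/t_0$. Then
\begin{equation}\label{L1g}
\int_0^1|g(t,y)|\dif y\le\frac{h^2}{2(t+t_0)}+\nu\log\Big(1+\frac t{t_0}\Big).
\end{equation}
If $h=1$, then $|g(t,y)|\le(1-y)/(t+t_0)$.
\end{Lemma}

\begin{proof}
The function $B=-(h-y)_+/(t+t_0)$ satisfies $B_t+BB_y=0$. Also $B\le g$ at $t=0$ and at $y=0,1$. If $h=1$, then $B_{yy}=0$, and the comparison principle gives $B\le g$. If $h<1$, then
\[
(B-g)_t+\tfrac12(B^2-g^2)_y-\nu(B-g)_{yy}=\frac{\nu}{t+t_0}\,\delta_{y=h}.
\]
Testing with a regularization of the indicator function of $\{B>g\}$, we get
$\frac{\mathrm d}{\mathrm dt}\int(B-g)_+\le\nu/(t+t_0)$. Since $|g|\le|B|+(B-g)_+$, estimate \eqref{L1g} follows.
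\end{proof}

The two lemmas fit together as follows. Put
\[
V^*=gF,\qquad W^*=-g_yG,\qquad Z^*=-g\Theta .
\]
Then $V^*_y+W^*_\theta=0$, and \eqref{ode} and \eqref{burgers} give
\begin{align}
V^*_t+V^*V^*_y+W^*V^*_\theta-\nu V^*_{yy}&=F(g_t-\nu g_{yy})+(F+2)gg_y=(g^2)_y,\label{exactV}\\
Z^*_t+V^*Z^*_y+W^*Z^*_\theta-\nu Z^*_{yy}&=gg_y\big(\Theta-F\Theta+G\Theta'\big)=0.\label{exactZ}
\end{align}
Thus $(V^*,W^*)$ solves the planar primitive equations with horizontal viscosity, with pressure $-g^2$. It consists of narrow, fast jets directed at the wall $y=0$, separated by a slower return flow. The function $Z^*$ is a multiple of $|V^*_\theta|$. It is a nonnegative passive scalar for this flow, it vanishes on the walls, and it decays at the same rate as $g$.

\section{Navier--Stokes flows governed by the Burgers equation}

In this section $\nu$ is fixed. We show that the structure just described survives in \eqref{NS} if the jets are thin and $\nu'$ is small.

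\begin{Theorem}\label{jets}
Fix $\nu,T,\eta>0$. Let $U_0,g_0\in C_c^\infty(0,1)$, with $0\le U_0\le1$ and $g_0\le0$, and let $g$ solve \eqref{burgers}. Then there exist $\nu_*>0$ and a divergence-free field $u_0\in C_c^\infty(\Omega)$, independent of $x$ and with first component $U_0(y)$, such that
\begin{equation}\label{data}
|u_0-U_0e_1|\le2|g_0(y)|+\eta\quad\mbox{in }\Omega,
\end{equation}
and such that the following holds. For $0<\nu'\le\nu_*$, $0\le t\le T$ and every $c>0$, the solution of \eqref{NS} satisfies
\begin{gather}
\|u_2(t)\|+\|u_3(t)\|\le2\|g(t)\|+\eta,\label{cross}\\
\int_\Omega u_1(t)\le\int_Q\big(U_0-c|g_0|\Theta\big)_++c\int_Q|g(t)|\Theta+c\eta.\label{mass}
\end{gather}
\end{Theorem}

\begin{proof}
We look for a solution of the form
\[
u=(U,\,V,\,N^{-1}W)(t,y,\theta),\qquad\theta=Nz,
\]
where $N$ is a large integer, $U$ and $V$ are even in $\theta$, and $W$ is odd. Set $\mu=N^2\nu'$ and assume $\mu\le1$. With
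\[
\cL=\p_t+V\p_y+W\p_\theta-\nu\p_y^2-\mu\p_\theta^2,
\]
system \eqref{NS} becomes the following system in $Q$, with $U=V=W=0$ at $y=0,1$:
\begin{equation}\label{scaled}
\cL U=0,\qquad\cL V+p_y=0,\qquad N^{-2}\cL W+p_\theta=0,\qquad V_y+W_\theta=0.
\end{equation}

We first define the data. The pair $(V^*,W^*)$ is not smooth, and $W^*$ does not vanish on the walls, so we modify it. Let $F_n$ and $G_n$ be the mollifications of $F$ and $G$ by an even kernel at scale $1/n$. Then $G_n'=F_n$, $|F_n|\le2$, and $F_n\to F$, $G_n\to G$ in $C^1$. Let $g_n=\chi_ng$, where $\chi_n\in C_c^\infty(0,1)$, $0\le\chi_n\le1$, $\chi_n=1$ on $[1/n,1-1/n]$ and $|\chi_n'|\le Kn$. Since $g$ is smooth and vanishes at $y=0,1$, the functions $g_n$ and $\p_yg_n$ are bounded on $[0,T]\times[0,1]$, uniformly in $n$. Also $g_n\to g$ uniformly, while $\p_tg_n\to g_t$ and $\p_yg_n\to g_y$ in $C([0,T];L^2)$. For large $n$ we have $g_n(0)=g_0$. Put
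\[
\bar V=g_nF_n,\qquad\bar W=-(\p_yg_n)G_n,
\]
and let $(U,V,W)$ be the solution of \eqref{scaled} with initial value $(U_0,\bar V(0),\bar W(0))$. The corresponding field $u_0$ does not depend on $\nu'$, and it satisfies \eqref{data} when $N$ is large. Below, $C$ is independent of $n$, $N$ and $\mu$, while $C_n$ may depend on $n$ but not on $N$ or $\mu$.

Next we estimate the cross flow. Subtracting \eqref{exactV}, we find
\[
\bar V_t+\bar V\bar V_y+\bar W\bar V_\theta-\nu\bar V_{yy}=(g^2)_y+r_n+\p_ys_n,
\]
where
\begin{align*}
r_n&=(\p_tg_n)F_n+g_n(\p_yg_n)(F_n^2-G_nF_n')-g_tF-gg_y(F^2-GF'),\\
s_n&=-\nu\big((\p_yg_n)F_n-g_yF\big).
\end{align*}
Both $r_n$ and $s_n$ tend to zero in $C([0,T];L^2(Q))$.

Set $a=V-\bar V$, $b=W-\bar W$ and $P=p+g^2$. The pair $(a,b)$ is divergence free and vanishes on the walls and at $t=0$. It satisfies
\begin{align*}
\cL a+P_y&=-a\bar V_y-b\bar V_\theta-r_n-\p_ys_n+\mu\bar V_{\theta\theta},\\
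N^{-2}\cL b+P_\theta&=-N^{-2}\big(R_n+a\bar W_y+b\bar W_\theta\big),
\end{align*}
where $R_n=\bar W_t+\bar V\bar W_y+\bar W\bar W_\theta-\nu\bar W_{yy}-\mu\bar W_{\theta\theta}$ is bounded by $C_n$. Because $b$ is odd in $\theta$, we have $b=-\int_0^\theta a_y\dif\theta'$, and so
\begin{equation}\label{hydro}
\|b\|\le\|a_y\|.
\end{equation}
Multiply the two equations by $a$ and $b$, add, and integrate over $Q$. The pressure and the transport terms drop out. Since $|\bar V_y|+|\bar V_\theta|\le C$, the quantity $E=\|a\|^2+N^{-2}\|b\|^2$ satisfies
\begin{align*}
\tfrac12E'+\nu\|a_y\|^2\le{}&C\|a\|^2+C\|a\|\|b\|+\|r_n\|\|a\|+\|s_n\|\|a_y\|\\
&+\mu C_n\|a\|+N^{-2}C_n\big(1+\|a\|+\|b\|\big)\|b\|.
\end{align*}
Take $N$ so large that $N^{-2}C_n\le\min\{1,\nu/8\}$. By \eqref{hydro} and Young's inequality,
\[
E'+\nu\|a_y\|^2\le C\Big(E+\|r_n\|^2+\|s_n\|^2+C_n^2(\mu^2+N^{-4})\Big).
\]
Now $E(0)=0$, and $(\bar V,\bar W)\to(V^*,W^*)$ in $C([0,T];L^2)$ as $n\to\infty$. Gronwall's lemma and \eqref{hydro} show that
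\begin{equation}\label{small}
\Lambda:=\sup_{[0,T]}\big(\|V-V^*\|+N^{-1}\|W\|\big)+\|W-W^*\|_{L^2((0,T)\times Q)}
\end{equation}
is as small as we wish, provided that first $n$ is large, and then $N$ is large and $\mu$ is small. This gives \eqref{cross}.

It remains to treat the streamwise velocity. Let $\Theta_k\ge0$ be a mollification of $\Theta$, and set $Z=-g\Theta_k\ge0$. This function is smooth and vanishes on the walls. As in \eqref{exactZ},
\[
\cL Z=gg_y\big(\Theta_k-F\Theta_k+G\Theta_k'\big)-(V-V^*)g_y\Theta_k-(W-W^*)g\Theta_k'+\mu g\Theta_k''.
\]
Since $\Theta_k\to\Theta$ in $W^{1,1}$, the first term tends to zero in $L^1((0,T)\times Q)$ by \eqref{ode}. We fix $k$ so that this term has norm at most $\eta/4$ and $\|g\|_{L^\infty}\|\Theta_k-\Theta\|_{L^1}\le\eta/4$. The other three terms have $L^1$ norm at most $C_k(\Lambda+\mu)$. We then fix $n$, $N$ and $\mu_0$ so that they contribute at most $\eta/4$ for all $\mu\le\mu_0$, and so that \eqref{data} and \eqref{cross} hold. Put $\nu_*=\mu_0/N^2$.

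The function $U-cZ$ vanishes on the walls and $\cL(U-cZ)=-c\cL Z$. As $(V,W)$ is divergence free and vanishes on the walls,
\[
\frac{\mathrm d}{\mathrm dt}\int_Q(U-cZ)_+\le c\int_Q|\cL Z|.
\]
Together with $U\le cZ+(U-cZ)_+$, this yields
\[
\int_QU(t)\le c\int_QZ(t)+\int_Q\big(U_0-cZ(0)\big)_++\frac{c\eta}2.
\]
Replacing $\Theta_k$ by $\Theta$ in the two integrals on the right costs at most $c\eta/2$. This proves \eqref{mass}.
\end{proof}

\section{Drag as $\nu\to0$}

We can now state and prove the main result.

\begin{Theorem}\label{main}
There is an absolute constant $K$ with the following property. Let $\nu>0$ and $0<\eps\le1$, and let $U_0\in C_c^\infty(0,1)$ satisfy $0\le U_0\le1$. Then there exist $\nu_*>0$ and a divergence-free field $u_0\in C_c^\infty(\Omega)$ with
\[
\sup_\Omega|u_0-U_0(y)e_1|\le3\eps
\]
such that, for every $0<\nu'\le\nu_*$, the solution of \eqref{NS} satisfies
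\begin{equation}\label{maindecay}
\|u(t)\|^2\le\frac{K}{(1+\eps t)^{1/3}}\qquad\mbox{for all }t\ge0.
\end{equation}
\end{Theorem}

\begin{proof}
Choose $T$ such that $e^{-2\pi^2\nu t}\le(1+t)^{-1/3}$ for $t\ge T$. We apply Theorem \ref{jets} with
\[
g_0=-\eps(1-y)U_0,\qquad\eta=\frac{\eps}{1+T}.
\]
The bound on $u_0$ follows from \eqref{data}. The energy identity and the Poincar\'e inequality in $y$ give $\|u(t)\|^2\le e^{-2\pi^2\nu t}\|u_0\|^2$, which implies \eqref{maindecay} for $t\ge T$.

Let $t\le T$. Lemma \ref{decay}, with $h=1$ and $t_0=1/\eps$, shows that
\[
|g(t)|\le\frac{\eps}{1+\eps t}.
\]
By \eqref{cross}, the energy of the cross flow is at most $9(1+\eps t)^{-2}$.

Now use \eqref{mass} with $c=1/(\lambda\eps)$, where $\lambda>0$ is to be chosen. We have
\[
\big(U_0-c|g_0|\Theta\big)_+=U_0\Big(1-\frac{(1-y)\Theta}{\lambda}\Big)_+ .
\]
This function is at most one and vanishes outside the set $\{(1-y)\Theta<\lambda\}$. By Lemma \ref{profile}, that set has measure at most
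\[
K\int_0^1\Big(\frac{\lambda}{1-y}\Big)^{1/2}\dif y=2K\lambda^{1/2}.
\]
Since $0\le u_1\le1$, we obtain
\[
\|u_1(t)\|^2\le\int_\Omega u_1(t)\le K\lambda^{1/2}+\frac{2}{\lambda(1+\eps t)}+\frac1{\lambda(1+T)}.
\]
The last term is at most $\lambda^{-1}(1+\eps t)^{-1}$. The choice $\lambda=(1+\eps t)^{-2/3}$ completes the proof.
\end{proof}

\begin{Remark}\rm
Let $T_\nu\to\infty$ as $\nu\to0$, at any rate. Take $\eps=T_\nu^{-1/2}$, and take profiles $U_0$ tending to $1$ in $L^2(0,1)$. For $\nu'\le\nu_*(\nu)$, Theorem \ref{main} gives unforced solutions with
\[
\|u_0^\nu-e_1\|\to0\qquad\mbox{and}\qquad\|u^\nu(T_\nu)\|\to0.
\]
The Euler flows with the same data converge to $e_1$ uniformly for $0\le t<\infty$.
\end{Remark}

At a fixed time it is more efficient to concentrate the jets near the wall.

\begin{Theorem}\label{fixed}
There is an absolute constant $K$ with the following property. Let $\eps,t_*>0$, with $h:=(\eps t_*)^{2/3}\le1$. Let $U_0\in C_c^\infty(0,1)$ satisfy $0\le U_0\le1$, and $U_0=1$ on $[h/100,1-h/100]$. Then for every $0<\nu\le h^2/(25t_*)$ there exist $\nu_*>0$ and a divergence-free field $u_0\in C_c^\infty(\Omega)$, independent of $x$ and with first component $U_0$, such that $\|u_0-U_0e_1\|\le2\eps$ and
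\[
m(t_*)\ge\frac{(\eps t_*)^{2/3}}K\qquad\mbox{for all }0<\nu'\le\nu_*.
\]
\end{Theorem}

\begin{proof}
Choose $\chi\in C_c^\infty(0,h)$ with $0\le\chi\le U_0$ and $\chi=1$ on $[h/100,99h/100]$. Set $g_0=-\chi\,(h-y)/t_*$. Then
\[
4\|g_0\|^2\le\frac{4h^3}{3t_*^2}=\frac43\eps^2,\qquad\int_0^1|g_0|\ge0.49\,\frac{h^2}{t_*}.
\]
Lemma \ref{decay}, with $t_0=t_*$, gives $\int_0^1|g(t_*)|\le h^2/(4t_*)+\nu\le0.29\,h^2/t_*$.

Apply Theorem \ref{jets} with $T=t_*$ and a small $\eta$. By \eqref{data}, $\|u_0-U_0e_1\|\le2\eps$. Take $c=t_*/(2h)$. Since $\Theta\le2$, we have $c|g_0|\Theta\le U_0$, and \eqref{mass} becomes
\[
m(t_*)\ge c\int_Q\big(|g_0|-|g(t_*)|\big)\Theta-c\eta\ge\frac h{10}\int_\T\Theta-c\eta.
\]
The integral of $\Theta$ is a positive absolute constant, so it suffices to take $\eta$ small.
\end{proof}

\begin{Remark}\rm
Choose $U_0$ in Theorem \ref{fixed} so that $\|U_0-1\|\le\eps$. Then $\|u_0-e_1\|\le3\eps$, while for all small $\nu$
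\[
\|u(t_*)-e_1\|\ge1-\int_\Omega u_1(t_*)\ge m(t_*)\ge K^{-1}(\eps t_*)^{2/3}.
\]
Since $\eps$ is arbitrary, no constant makes \eqref{indiff} true for \eqref{NS}, on any time interval.
\end{Remark}

\section{Convergence of the Leray-$\alpha$ model}

The jets of the previous sections keep their speed until they are at distance $O(\nu)$ from the wall. This cannot happen if the transporting velocity is smoothed on a larger scale, and we now show that indifference is then restored.

Let $D\subset\R^d$, $d=2,3$, be a smooth bounded domain. Let $H$ be the space of divergence-free $L^2$ fields tangent to $\p D$, let $A$ be the Stokes operator with the no-slip condition, and let $J_\alpha=(I+\alpha^2A)^{-1}$. The Leray-$\alpha$ model \cite{CHOT} is
\begin{equation}\label{LA}
\p_tv+u\cdot\nabla v+\nabla p=\nu\Delta v,\qquad\D v=0,\qquad u=J_\alpha v,\qquad v|_{\p D}=0.
\end{equation}
Since $J_\alpha$ maps $H$ into $H^2\subset L^\infty$, the Galerkin method gives, for each $v_0\in H$, a unique global solution $v\in C([0,T];H)\cap L^2(0,T;H_0^1)$. Its time derivative belongs to $L^2(0,T;(H\cap H^1_0)')$.

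Write $\rho=\mathrm{dist}(\cdot,\p D)$ and $D_\delta=\{\rho<\delta\}$, and fix $\delta_0\le1$ such that $\rho$ is smooth on the closure of $D_{2\delta_0}$.

\begin{Theorem}\label{leray}
Let $\bar u\in C^2([0,T]\times\overline D)$ solve \eqref{Euler} in $D$. There is a constant $K$, depending only on $\bar u$, $T$ and $D$, such that for all $0<\nu\le\alpha\le\delta_0$ and all $v_0\in H$,
\[
\sup_{[0,T]}\|v-\bar u\|^2+\nu\int_0^T\|\nabla v\|^2\dif t\le K\Big(\|v_0-\bar u(0)\|^2+\alpha+(\nu/\alpha)^{3/5}\Big).
\]
\end{Theorem}

We use Kato's boundary layer corrector \cite{Kato}. Let $\zeta$ be smooth on $[0,\infty)$ and supported in $[0,1)$, with $\zeta(0)=0$ and $\zeta'(0)=1$. For $\delta\le\delta_0$ define
\[
u_b=\curl\big(\delta\,\zeta(\rho/\delta)\,\bar u\times\nabla\rho\big),
\]
where planar fields are regarded as spatial ones. This field is divergence free, is supported in $D_\delta$, and equals $\bar u$ on $\p D$. Differentiating, we see that
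\begin{equation}\label{ub}
|u_b|+|\p_tu_b|\le K,\qquad|\xi\cdot\nabla u_b|\le K\big(|\xi|+\delta^{-1}|\xi\cdot\nabla\rho|\big)\quad\mbox{for all }\xi\in\R^d.
\end{equation}
The filter enters through the following lemma.

\begin{Lemma}\label{strip}
Let $v\in H\cap H^1_0$, $u=J_\alpha v$ and $\delta,\alpha\le\delta_0$. Then
\[
|(u\cdot\nabla u_b,v)|\le K\delta^{5/2}\alpha^{-3/2}\|\nabla v\|^2,\qquad\|J_\alpha\bar u-\bar u\|\le K\alpha^{1/2}.
\]
\end{Lemma}

\begin{proof}
The spectral theorem and the regularity theory of the Stokes system \cite{CF} give
\[
\|u\|_1\le K\|\nabla v\|,\qquad\|u\|_2\le K\|Au\|\le K\alpha^{-1}\|\nabla v\|,
\]
and, since $Au=\alpha^{-2}(v-u)$,
\[
\|u\|_3\le K\|Au\|_1\le K\alpha^{-2}\|\nabla v\|.
\]
We use two standard inequalities. The trace inequality on the level sets of $\rho$ gives $\|f\|^2_{L^2(D_\delta)}\le K\delta\|f\|\|f\|_1$. If $f=0$ on $\p D$, then also $\|f\|_{L^2(D_\delta)}\le K\delta\|\nabla f\|_{L^2(D_\delta)}$. It follows that
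\[
\|v\|_{L^2(D_\delta)}\le K\delta\|\nabla v\|,\qquad\|u\|_{L^2(D_\delta)}\le K\delta^{3/2}\big(\|u\|_1\|u\|_2\big)^{1/2}.
\]
Because $u$ is divergence free and vanishes on $\p D$, both $u\cdot\nabla\rho$ and its gradient vanish on $\p D$. Hence
\[
\|u\cdot\nabla\rho\|_{L^2(D_\delta)}\le K\delta^{5/2}\big(\|u\|_2\|u\|_3\big)^{1/2}\le K\delta^{5/2}\alpha^{-3/2}\|\nabla v\|.
\]
These bounds and \eqref{ub} imply the first assertion.

For the second, take $\delta=\alpha$ and $f=\bar u-u_b\in H\cap H_0^1$. Then $\|J_\alpha f-f\|\le\alpha\|\nabla f\|\le K\alpha^{1/2}$, and $\|J_\alpha u_b-u_b\|\le\|u_b\|\le K\alpha^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{leray}]
Take $\delta=\kappa\,\alpha^{3/5}\nu^{2/5}\le\alpha$. Here $\kappa\le1$ is a constant, chosen so small that Lemma \ref{strip} gives $|(u\cdot\nabla u_b,v)|\le\frac\nu4\|\nabla v\|^2$. Put $w=v-\bar u+u_b$, which vanishes on $\p D$. Test \eqref{LA} and \eqref{Euler} with $w$. Using $(u\cdot\nabla w,w)=0$ and $(u\cdot\nabla u_b,\bar u-u_b)=-(u\cdot\nabla\bar u,u_b)$, we find
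\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|^2+\nu\|\nabla v\|^2={}&\nu\big(\nabla v,\nabla(\bar u-u_b)\big)-\big((u-\bar u)\cdot\nabla\bar u,w\big)+(\p_tu_b,w)\\
&+(u\cdot\nabla\bar u,u_b)+(u\cdot\nabla u_b,v).
\end{align*}
By \eqref{ub}, the first term on the right is at most $\frac\nu4\|\nabla v\|^2+K\nu/\delta$. Since $J_\alpha$ is a contraction,
\[
\|u-\bar u\|\le\|v-\bar u\|+\|J_\alpha\bar u-\bar u\|\le\|w\|+K\alpha^{1/2}.
\]
The second and third terms are therefore at most $K(\|w\|^2+\alpha)$. So is the fourth, which is bounded by $K\delta^{1/2}\|u-\bar u\|+K\delta$. The fifth is controlled by the choice of $\delta$. Altogether,
\[
\frac{\mathrm d}{\mathrm dt}\|w\|^2+\nu\|\nabla v\|^2\le K\Big(\|w\|^2+\alpha+(\nu/\alpha)^{3/5}\Big).
\]
Gronwall's lemma and the bound $\|u_b\|^2\le K\alpha$ conclude the proof.
\end{proof}

\section{Comments and conclusions}

We first check that the time scale $1/\eps$ in Theorem \ref{main} and the exponent $2/3$ in Theorem \ref{fixed} cannot be improved for flows independent of $x$. We also locate the dissipation. The argument is a variant of Kato's and is valid for every $\nu'>0$. Let $\Omega_\delta$ be the set of points of $\Omega$ at distance less than $\delta$ from the walls.

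\begin{Proposition}\label{upper}
Let $u$ be a strong solution of \eqref{NS} independent of $x$, with $|u_1|\le1$, and let $\eps$ be the $L^2$ norm of its initial cross flow. Then
\begin{equation}\label{up1}
|m(t)|\le K\big((\eps t)^{2/3}+(\nu t)^{1/2}\big).
\end{equation}
Moreover, for every $\kappa>0$ with $\kappa\nu\le1/2$,
\begin{equation}\label{up2}
|m(t)|\le2\kappa\nu+K\big(\kappa^{1/2}+\kappa^{-1/2}\big)\Big(t\,\nu\int_0^t\!\int_{\Omega_{\kappa\nu}}|\p_yu|^2\Big)^{1/2}.
\end{equation}
\end{Proposition}

\begin{proof}
For $\delta\le1/2$ let $\varphi(y)=\min\{1,y/\delta,(1-y)/\delta\}$. Then $|\int_\Omega u_1(1-\varphi)|\le\delta$, and
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega u_1\varphi=\int_\Omega u_1u_2\varphi'-\nu\int_\Omega\p_yu_1\,\varphi'.
\]
The first term on the right is bounded by $K\delta^{1/2}\|\p_yu_2\|_{L^2(\Omega_\delta)}$. The second is bounded both by $2\nu/\delta$ and by $K\nu\delta^{-1/2}\|\p_yu_1\|_{L^2(\Omega_\delta)}$. The choice $\delta=\kappa\nu$ gives \eqref{up2}.

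The cross flow has its own energy identity, so $2\nu\int_0^t\|\p_yu_2\|^2\le\eps^2$. Hence
\[
|m(t)|\le2\delta+\frac{2\nu t}{\delta}+K\eps\Big(\frac{\delta t}{\nu}\Big)^{1/2}.
\]
If $\nu t\le1/4$, take $\delta=\nu t/\big((\eps t)^{2/3}+(\nu t)^{1/2}\big)$ to obtain \eqref{up1}. Otherwise \eqref{up1} is trivial.
\end{proof}

For the solutions of Theorem \ref{fixed}, inequality \eqref{up2} shows that
\[
\liminf_{\nu\to0}\ \nu\int_0^{t_*}\!\int_{\Omega_{\kappa\nu}}|\p_yu|^2>0\qquad\mbox{for every }\kappa>0.
\]
Thus Kato's condition is violated, however thin a strip of width proportional to $\nu$ one uses.

The Euler-$\alpha$ equations respond to the same data in a different way. They read
\[
\p_tv+u\cdot\nabla v+\sum_jv_j\nabla u_j+\nabla p=0,\qquad v=u-\alpha^2\Delta u,\qquad\D u=0,\qquad u|_{\p\Omega}=0.
\]

\begin{Proposition}
Every classical solution of the Euler-$\alpha$ equations in $\Omega$ which is independent of $x$ satisfies $|m(t)|\le K\alpha^{1/2}\|v_1(0)\|$ throughout its interval of existence.
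\end{Proposition}

\begin{proof}
The first component of the equation is $\p_tv_1+u\cdot\nabla v_1=0$, so $\int_\Omega v_1$ and $\|v_1\|$ are conserved. The function
\[
\psi(y)=1-\frac{\cosh((y-1/2)/\alpha)}{\cosh(1/(2\alpha))}
\]
vanishes on the walls and satisfies $\psi-\alpha^2\psi''=1$. Therefore $\int_\Omega u_1=\int_\Omega v_1\psi$, and
\[
|m(t)|=\Big|\int_\Omega\big(v_1(t)-v_1(0)\big)(1-\psi)\Big|\le2\|v_1(0)\|\,\|1-\psi\|\le K\alpha^{1/2}\|v_1(0)\|.\qedhere
\]
\end{proof}

For our data $v_1(0)=U_0-\alpha^2U_0''$, whatever the wavelength of the jets. Hence the Euler-$\alpha$ drag tends to zero with $\alpha$, uniformly in time, while the viscous drag stops the flow. This is a rigorous instance of the contrast between the two limits which was pointed out in \cite{LNTZ}.

For the primitive equations themselves, no oscillation of the data is needed. By \eqref{exactV} and Lemma \ref{decay}, the single $C^1$ datum $g_0(y)F(\theta)$, with $g_0\not\equiv0$, produces solutions whose energy decays at a rate independent of the horizontal viscosity.

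Several questions remain. The threshold $\nu_*$ comes from Gronwall's lemma with a growth rate that is unbounded as $\nu\to0$, so it is exponentially small. A stability theory for the profile of Lemma \ref{profile} might replace it by a power of $\nu$. For isotropic viscosity, jets thinner than $\nu$ are damped long before they cross the channel, and they would have to be regenerated near the wall.

Finally, by \eqref{up1}, flows independent of $x$ cannot produce a drag at a fixed time from a cross flow that tends to zero in $L^2$. To obtain one, the energy which the jets extract from the stream must be converted into new jets. A concave wall provides such a conversion through the centrifugal force. Whether it leads to failure of the inviscid limit for strongly convergent data is open, even for \eqref{NS} with $\nu'\ll\nu$.

\end{document}
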